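\documentclass[aps,prl,groupedaddress]{revtex4-1}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\erf}{erf}

\begin{document}

\title{Depletion and Twist of Solitonic Vortices in Expanding Bose-Einstein Condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive, with proven error bounds, the laws that govern the free expansion of a solitonic vortex (SV) released from a cigar-shaped harmonic trap. We use the full three-dimensional Gross-Pitaevskii equation, and the bounds are uniform in $\gamma=\mu/\hbar\omega_\perp\ge2$ and $\lambda=\omega_x/\omega_\perp\le1/10$. The amplification of the solitonic plane, so far known from simulations and experiments, has a threshold, located at $\gamma\lambda^2\sim1$ up to powers of $\ln\gamma$. Above it the plane never acquires a finite contrast. Below it the plane becomes completely dark, with a universal Fresnel profile, however shallow it was in the trap. We also obtain the sign and size of the twist: the two halves of the plane develop opposite axial dipole moments, which keep growing long after the mean-field energy has been released.
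\end{abstract}

\maketitle

\section{Introduction}

Phase defects of a Bose-Einstein condensate (BEC) are usually too small to be imaged in the trap. They are recognized from the density pattern that they leave after a time of flight, so their identification depends on knowing what the expansion does to them. A prominent example is the solitonic vortex (SV), a vortex line perpendicular to the long axis of an elongated cloud~\cite{Brand02}. It has been observed in both Fermi and Bose gases~\cite{Exp}, and in both it was at first taken for a soliton.

In the trap, the structure of a SV is set by $\gamma=\mu/\hbar\omega_\perp$. The plane containing the vortex is strongly depleted when $\gamma$ is of order one and is almost full when $\gamma\gg1$. The energy, mass and stability of the defect have been studied numerically and in hydrodynamic theory~\cite{Trap}, and stationary and travelling SVs have been constructed rigorously in a uniform strip~\cite{Strip}.

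Less is known about the expansion. Tylutki \emph{et al.}~\cite{Tylutki} found that it deepens the solitonic plane and twists it in a sense fixed by the circulation. Their three-dimensional simulations, and the later ones of Ref.~\cite{Dalfovo18}, reach $\gamma\simeq10$. The latter work attributes the dark stripe to the interference of the two ends of the cloud. Analytical treatments of related problems either linearize around the expanding background~\cite{Ripples}, which already reveals the time scale $\gamma/\omega_\perp$, or neglect interactions, which turns the expansion into near-field diffraction~\cite{Free}. Neither step is controlled for a SV: its core is empty, and the mean-field phase accumulated in flight is of order $\gamma$.

In this work we treat the nonlinear problem in the finite trap without approximation. With $\lambda=\omega_x/\omega_\perp$, we prove that the plane becomes completely dark if $\gamma\lambda^2\ll(\ln\gamma)^{-4}$, and that it stays invisible at all times if $\gamma\lambda^2\gg(\ln\gamma)^{2}$. We determine the profile of the dark plane and derive a closed formula for the twist. To our knowledge these are the first rigorous results on the expansion of a SV.

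\section{The system}

We measure lengths in units of $R_\perp=(2\mu/m\omega_\perp^2)^{1/2}$, time in units of $1/\omega_\perp$, and density in units of $2\mu/g$, where $g$ is the coupling constant. Throughout,
\[
\gamma\ge2,\qquad 0<\lambda\le1/10,\qquad \epsilon=1/(2\gamma),\qquad \Lambda=\ln\gamma .
\]
The transverse position is $\boldsymbol\rho=(y,z)$, and $\nabla$, $\Delta$ act on it only. A subscript $x$ on a function denotes $\partial_x$. We write $\|\cdot\|$, $\|\cdot\|_\perp$ and $\|\cdot\|_\Sigma$ for the $L^2$ norms over all space, over a transverse plane, and over the slab $\Sigma=\{|x|\le1/(2\lambda)\}$. The constants implied by $\lesssim$, $\asymp$ and $O(\cdot)$ never depend on $\gamma$, $\lambda$ or time.

The grand-canonical energy of the trapped gas is
\begin{equation}
E=\int\Big[\frac{\epsilon^2}{2}\big(|\psi_x|^2+|\nabla\psi|^2\big)+\Big(\frac{\rho^2}{2}-\sigma\Big)|\psi|^2+\frac{|\psi|^4}{2}\Big],\qquad \sigma(x)=\frac{1-\lambda^2x^2}{2}.
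\label{E}
\end{equation}
The SV, $\psi_0=u+iv$, is a minimizer of $E$ among functions with the symmetry of $x+iy$: $u$ is odd in $x$ and even in $y$, while $v$ is even in $x$ and odd in $y$. This is the class explored by imaginary-time evolution in Ref.~\cite{Tylutki}. A minimizer exists because the trap is confining. It solves the stationary Gross-Pitaevskii equation (GPE), so it is smooth, decays rapidly, and obeys $|\psi_0|^2\le1/2$.

Replacing $(u,v)$ by $(|u|\sgn x,|v|\sgn y)$ leaves $E$ unchanged, so we take $xu\ge0$ and $yv\ge0$. Unless one component is identically zero, the strong maximum principle shows that $\psi_0$ vanishes exactly on the $z$ axis, with counterclockwise circulation. The case $v\equiv0$ is the dark soliton, expected at small $\gamma$. Our proofs hold whichever case occurs.

As background we use $\eta(x,\rho)\ge0$, the minimizer of $E$ without the term $|\psi_x|^2$. In each plane it satisfies
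\[
h\eta=0,\qquad h=-\frac{\epsilon^2}{2}\Delta+\frac{\rho^2}{2}-\sigma+\eta^2\ \ge0 .
\]
We need the following standard properties of this two-dimensional ground state. It vanishes for $\sigma\le\epsilon$. For $\sigma>\epsilon$ it is unique, positive, radially decreasing and smooth in $\sigma$, with $\eta^2\le\sigma$. At fixed $\sigma$ and $\epsilon\to0$, $\eta^2\to\sigma-\rho^2/2$ locally uniformly in the disc $\rho^2<2\sigma$~\cite{Ignat}. For $\epsilon<\sigma\le3\epsilon/2$, bifurcation from the simple lowest oscillator level~\cite{CR} gives $\eta=(\sigma-\epsilon)^{1/2}\,Y(\rho/\sqrt\epsilon;\sigma/\epsilon)$, where $Y\in L^2\cap L^\infty$ depends smoothly on $\sigma/\epsilon\in[1,3/2]$.

At $t=0$ the trap is removed. The solution of the GPE then exists for all times and remains smooth and rapidly decaying~\cite{Cazenave}, which justifies the integrations by parts below. We use the exact change of variables~\cite{Castin}
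\[
\psi=\frac{\phi(x/a,\boldsymbol\rho/b,t)}{\sqrt{ab^2}}\exp\Big[\frac{i}{2\epsilon}\Big(\frac{\dot a}{a}x^2+\frac{\dot b}{b}\rho^2-\int_0^t\frac{dt'}{ab^2}\Big)\Big],\qquad
\ddot a=\frac{\lambda^2}{a^2b^2},\quad \ddot b=\frac1{ab^3},
\]
with $a=b=1$ and $\dot a=\dot b=0$ at $t=0$. From now on $x$ and $\boldsymbol\rho$ are the rescaled coordinates. With
\[
s=\epsilon\int_0^t\frac{dt'}{a^2},\qquad q=\frac a{b^2},\qquad p=(a-1)q,\qquad \nu=|\phi|^2-\eta^2,
\]
the GPE becomes
\begin{equation}
i\partial_s\phi=-\tfrac12\phi_{xx}-\tfrac12p\,\Delta\phi+\epsilon^{-2}q\,(h+\nu)\phi,\qquad \phi|_{s=0}=\psi_0 .
\label{gpe}
\end{equation}
Its Hamiltonian is $F/2$, where $F=K+pP+qU$ and
\[
K=\|\phi_x\|^2,\quad P=\|\nabla\phi\|^2,\quad U=\int\mathcal U\,dx,\quad
\mathcal U(x)=\epsilon^{-2}\big(2\langle\phi,h\phi\rangle_\perp+\|\nu\|_\perp^2\big).
\]
Where $\eta>0$, the first term of $\mathcal U$ equals $\|D\phi\|_\perp^2$, with $D\phi=\eta\nabla(\phi/\eta)$~\cite{LM}. Moreover $2E/\epsilon^2=K+U+{\rm const}$. We abbreviate $\mathcal L=\ln[\gamma(1+s)]$.

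\section{Energy estimates}

We start with the trapped state and then follow its energy during the expansion. The aim is to obtain bounds that grow only logarithmically with $\gamma$ and do not grow with the length of the cloud.

\textbf{The background: transverse ground state}\\
We claim that, for any $\phi$ and any $x$,
\begin{equation}
\|\nabla\phi\|_\perp^2\le\mathcal U(x)+C\Lambda\,\mathbf 1_{|x|<1/\lambda},
\label{grad}
\end{equation}
and that, whenever $\sigma\ge3\epsilon/2$,
\begin{equation}
\|\partial_\sigma\eta\|_\perp^2\lesssim\Lambda,\qquad H\equiv h+2\eta^2\gtrsim\epsilon .
\label{gap}
\end{equation}

Let $n=(\sigma-\rho^2/2)_+$. Completing the square in Eq.~(\ref{E}) gives
\[
\|\nabla\phi\|_\perp^2+\epsilon^{-2}\int\big[(|\phi|^2-n)^2+(\rho^2-2\sigma)_+|\phi|^2\big]d^2\rho=\mathcal U(x)+e(\sigma),
\]
where $e$ is the minimum of the left side. It vanishes for $\sigma\le0$. Otherwise the trial function $n/\sqrt{n+\epsilon}$ gives $e\lesssim1+\int_0^{1/2}dn/(n+\epsilon)\lesssim\Lambda$. This proves (\ref{grad}). Taking $\phi=\eta$ also gives $\|\nabla\eta\|_\perp^2\lesssim\Lambda$ and $\|\eta\|_\perp\lesssim1$.

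By scaling, $\|\partial_\sigma\eta\|_\perp$ and the lowest eigenvalue of $H/\epsilon$ depend only on $\sigma/\epsilon$. Both are positive and continuous, so it suffices to prove (\ref{gap}) for $\sigma=1/2$ and small $\epsilon$. The convergence of $\eta^2$ then implies $\rho^2/2+\eta^2\ge3/8$ everywhere. For $S=\eta-\rho\,\partial_\rho\eta>0$, differentiation of $h\eta=0$ yields
\[
H\partial_\sigma\eta=\eta,\qquad HS=(4\eta^2+2\rho^2-1)\eta\ge\tfrac14(1+\rho^2)\eta .
\]
The maximum principle gives $0\le\partial_\sigma\eta\le4S$. Since $\Delta\eta\ge0$ for $\rho>1$, integration against $(\rho-1)_+^2\eta$ gives $\|(\rho-1)_+\nabla\eta\|_\perp\le2\|\eta\|_\perp$. Hence $\|S\|_\perp^2\lesssim\Lambda$, which is the first claim.

For the second, let $G=e^{-\rho^2/2\epsilon}$. The Wronskian $\rho(G\partial_\rho\eta-\eta\partial_\rho G)$ vanishes at $0$ and $\infty$. Its derivative, $2\epsilon^{-2}\rho G\eta(\eta^2-\sigma+\epsilon)$, changes sign once, from positive to negative. The Wronskian is therefore nonnegative, which means $S\le(1+\rho^2/\epsilon)\eta$. It follows that $H\ge\inf(HS/S)\ge\epsilon/4$.

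In $\Sigma$ we have $\sigma\ge3/8\ge3\epsilon/2$, so that
\begin{equation}
\|\eta\|_\perp\asymp1,\qquad \|\eta_x\|_\perp\lesssim\lambda^2|x|\Lambda^{1/2},\qquad \|\eta_x\|_\Sigma^2\lesssim\lambda\Lambda .
\label{etax}
\end{equation}

\textbf{The SV in the trap: a phase step with almost no depletion}\\
At $t=0$ the SV satisfies
\begin{equation}
K+U\lesssim\Lambda,\qquad
\|v\|_\Sigma^2+\|\psi_0-\eta\sgn x\|_\Sigma^2\lesssim\Lambda,\qquad
\sup_{\Sigma}\big\||\psi_0|-\eta\big\|_\perp^2\lesssim\epsilon^{1/2}\Lambda .
\label{init}
\end{equation}

For the first bound we use the trial state $c\eta Z$, where
\[
Z=\frac{x+iy}{\max(|x+iy|,\epsilon)},\qquad c^2=\min\Big\{1,\frac{(\sigma-\epsilon)_+}{d}\Big\},\qquad d=\epsilon\sqrt\lambda .
\]
The factor $c$ rounds the tips of the cloud. Minimality gives
\[
K+U\lesssim\|(c\eta)_x\|^2+\int\eta^2\big(|Z_x|^2+|\nabla Z|^2\big)+\epsilon^{-2}\int\eta^4\big[(1-|Z|^2)^2+(1-c^2)^2\big].
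\]
By (\ref{gap}) and the form of $\eta$ near $\sigma=\epsilon$, we have $\|\partial_\sigma(c\eta)\|_\perp^2\lesssim\Lambda+\epsilon/d$. The first term is thus $\lesssim\lambda\Lambda+\lambda^{1/2}$. Monotonicity and $\|\eta\|_\perp\lesssim1$ give $\eta^2\lesssim\min(1,\rho^{-2})$, hence $\int\eta^2dz\lesssim1$. Since $|Z_x|^2+|\nabla Z|^2\lesssim(x^2+y^2+\epsilon^2)^{-1}$, the second term receives $O(\Lambda)$ from $|x|<1$ and $O(1)$ from $|x|>1$. In the last term the core contributes $O(1)$, and the tips contribute $\lesssim d^2/(\epsilon^2\lambda)=1$.

Next put $\alpha=|\psi_0|-\eta$. In each plane $\langle\psi_0,h\psi_0\rangle_\perp\ge\langle|\psi_0|,h|\psi_0|\rangle_\perp=\langle\alpha,h\alpha\rangle_\perp$ and $\nu^2\ge\eta^2\alpha^2$. Thus $\epsilon^2\mathcal U\ge\frac12\langle\alpha,H\alpha\rangle_\perp$, and (\ref{gap}) gives $\|\alpha\|_\Sigma^2\lesssim\epsilon\Lambda$. Also $\|\alpha_x\|_\Sigma^2\lesssim\Lambda$. The inequality $\sup_\Sigma\|\alpha\|_\perp^2\lesssim\|\alpha\|_\Sigma(\|\alpha\|_\Sigma+\|\alpha_x\|_\Sigma)$ proves the third bound.

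Finally, $v$ has zero angular average and $\eta$ is radial, so $\|v/\rho\|_\perp^2\le\|Dv\|_\perp^2\le\mathcal U$. This controls $v$ for $\rho<3$. For $\rho\ge2$ the potential in $h$ is at least $3/2$. A quadratic partition of unity varying in $2<\rho<3$ therefore gives
\[
\langle v,hv\rangle_\perp\ge\tfrac32\int_{\rho>3}v^2\,d^2\rho-C\epsilon^2\int_{\rho<3}v^2\,d^2\rho .
\]
Hence $\|v\|_\perp^2\lesssim\mathcal U$ in $\Sigma$. The second bound follows from $|\psi_0-\eta\sgn x|\le|\alpha|+2|v|$.

\textbf{The expansion: decay of the transverse energy}\\
The central estimate, valid for all $t\ge0$, is
\begin{equation}
K+pP+qU+\int_0^t\frac{a\dot b}{b^3}\,U\,dt'\lesssim\Lambda .
\label{main}
\end{equation}
It is in the spirit of the pseudoconformal law~\cite{GV}, but it involves only the energy of the defect, and not that of the whole cloud.

The scaling equations have the first integral $\dot b^2+\dot a^2/(2\lambda^2)+1/(ab^2)=1$, so $d^2(b^2)/dt^2=2-\dot a^2/\lambda^2$. As long as $\dot a\le2\lambda^2$, this gives
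\begin{equation}
0.98\,t\le b\dot b\le t,\qquad 1+0.98\,t^2\le b^2\le1+t^2 .
\label{b}
\end{equation}
Then $\dot a\le\lambda^2\int dt/b^2<1.6\lambda^2$, so (\ref{b}) holds for all $t$. Since $a(1)\le1.005$, we also have $\dot a(1)\ge3\lambda^2/4$, and therefore
\[
\max(1,3\lambda^2t/4)\le a\le1+2\lambda^2t,\qquad q\lesssim1,\qquad p\lesssim\lambda^2,\qquad \gamma s\asymp\min(t,\lambda^{-2}).
\]
For $t\le1/\lambda$ we have $a=1+O(\lambda)$, and for $t\ge1/\lambda$ it follows that $\dot a=\lambda^2[\pi/2+O(\lambda)]$. Thus
\begin{equation}
s=\frac{t}{\gamma(2+\pi\lambda^2t)}\,[1+O(\lambda)],\qquad s_\infty\equiv\lim_{t\to\infty}s=\frac{1+O(\lambda)}{\pi\gamma\lambda^2}.
\label{s}
\end{equation}

Now set $\delta=\dot ab-(a-1)\dot b$, so that $\dot\delta\le\lambda^2/(a^2b)$. For $t\le1$ this gives $\delta\le\lambda^2t$. For larger $t$, splitting the integral at $1$ and $\lambda^{-2}$ gives
\[
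\delta\le\lambda^2\big[1+1.02\,(2\ln\lambda^{-1}+8/9)\big]<0.67\lambda .
\]
Since $\dot b\ge0.69\min(t,1)$, we obtain $\delta\le\lambda\dot b$ at all times. Consequently
\[
b^3\dot q=\delta-(a+1)\dot b\le-(a+1-\lambda)\dot b,\qquad
b^3\dot p=(2a-1)\delta-(a-1)\dot b\le\lambda\dot b .
\]
A Hamiltonian changes only through its explicit time dependence, and $P\le U+C\Lambda/\lambda$ by (\ref{grad}). Hence
\[
\dot F=\dot q\,U+\dot p\,P\le\frac{\dot b}{b^3}\,(-aU+C\Lambda).
\]
Integrating, with $F(0)=K+U\lesssim\Lambda$, proves (\ref{main}).

The integral in (\ref{main}) controls the accumulated effect of interactions. By the Cauchy-Schwarz inequality,
\[
\int_0^t\frac{U^{1/2}}{b^2}\,dt'\lesssim\Lambda^{1/2}+\Big(\Lambda\int_1^{\max(t,1)}\frac{dt'}{ab\dot b}\Big)^{1/2}\lesssim\mathcal L .
\]
Using $\|\nu\|\le\epsilon U^{1/2}$ and $p+q=a^2/b^2$, we conclude that
\begin{equation}
\int_0^s\epsilon^{-2}q\|\nu\|\,ds'\lesssim\mathcal L,\qquad
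\int_0^s(p+q)U^{1/2}ds'\lesssim\epsilon\mathcal L,\qquad
\int_0^s(p+q)\,ds'\lesssim\epsilon .
\label{acc}
\end{equation}

We also need the continuity equation,
\begin{equation}
\partial_s|\phi|^2+J_x+(p+q)\nabla\cdot\mathbf I=0,\qquad J={\rm Im}(\phi^*\phi_x),\quad \mathbf I={\rm Im}(\phi^*\nabla\phi).
\label{cont}
\end{equation}
In $\Sigma$ we may also write $\mathbf I={\rm Im}(\phi^*D\phi)$, so $(p+q)|\mathbf I|\le|\phi|(p|\nabla\phi|+q|D\phi|)$. For any bounded real Lipschitz function $X$ supported in $\Sigma$, Eq.~(\ref{main}) then gives
\begin{equation}
\Big|\frac d{ds}\|X\phi\|\Big|\lesssim\Lambda^{1/2}\big(\sup|X_x|+\sup|\nabla X|\big).
\label{mass}
\end{equation}

\section{Observable signatures}

We now turn to the expanded density. Let $N(x,t)=\|\phi\|_\perp^2$ be the line density and $N_0(x)=\|\eta\|_\perp^2$ its background value. Both are considered in the central region $\Sigma'=\{|x|\le1/(3\lambda)\}$.

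\textbf{Depletion at small $s$: the plane is invisible}\\
\emph{For $s\le1$, every plane in $\Sigma'$, and every transverse window $w(\boldsymbol\rho)$ with $|w|,|\nabla w|\le1$,}
\begin{equation}
\big|\,\|w\phi\|_\perp-\|w\eta\|_\perp\big|\lesssim\Lambda^{1/2}(\epsilon+s)^{1/4}.
\label{faint}
\end{equation}
In particular $N/N_0\to1$ uniformly when $\Lambda^2(\epsilon+s)\to0$, even with perfect axial resolution.

To prove this at $x=x_0$, take $X=\chi(x)w(\boldsymbol\rho)$ in (\ref{mass}). Here $\int\chi^2dx=1$, $\chi$ is supported within $s^{1/2}$ of $x_0$, and $|\chi|+|\chi'|\lesssim s^{-3/4}$. Between $0$ and $s$, $\|X\phi\|$ changes by $O(\Lambda^{1/2}s^{1/4})$. At both times it differs from $\|w\phi(x_0)\|_\perp$ by at most the same order, because $\|\phi(x)-\phi(x_0)\|_\perp^2\le K|x-x_0|$. The last bound in (\ref{init}) completes the proof.

\textbf{Depletion at large $s$: a universal dark plane}\\
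\emph{For $0<s\le1/\lambda$,}
\begin{equation}
\frac1{\sqrt s}\int_{\Sigma'}\Big|\phi-\eta\,\erf\frac{x}{\sqrt{2is}}\Big|^2\lesssim\beta,\qquad
\beta\equiv\frac{\mathcal L^2}{\sqrt s}+\Lambda\sqrt{\lambda s}.
\label{fresnel}
\end{equation}
\emph{If $\beta\le1$, then}
\begin{equation}
\min_{\Sigma'}N/N_0\lesssim\beta^{2/3}.
\label{dark}
\end{equation}
Thus, for $\Lambda^4\ll s\ll1/(\lambda\Lambda^2)$, the density converges locally in mean, in the variables $x/\sqrt s$ and $\boldsymbol\rho$, to
\begin{equation}
|\phi|^2=\eta^2\,\frac2\pi\,\Big|\int_0^{x/\sqrt s}e^{i\tau^2/2}d\tau\Big|^2 .
\label{profile}
\end{equation}
This is the Fresnel pattern of a $\pi$ phase step: a nodal plane flanked by bright fringes. For $t\ll\lambda^{-2}$ its width in ordinary units is $\sqrt{\hbar t/m}$.

For the proof, let $\kappa(x,s)$ solve $i\partial_s\kappa=-\kappa_{xx}/2$, starting from a smooth odd function $\kappa_0$ equal to $\sgn x$ for $|x|\ge1$. It is the convolution of $\kappa_0'/2$ with $\erf(x/\sqrt{2is})$, so it is uniformly bounded. The $L^2(dx)$ norms of $\kappa_x$ and of $\kappa-\erf(x/\sqrt{2is})$ are constant. It is therefore enough to estimate $\zeta=\phi-\eta\kappa$. Since $h(\eta\kappa)=0$, Eq.~(\ref{gpe}) gives
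\[
i\partial_s\zeta=\Big[-\tfrac12\partial_x^2-\tfrac12p\Delta+\epsilon^{-2}q(h+\nu)\Big]\zeta
+\epsilon^{-2}q\,\nu\eta\kappa-\tfrac12\big[(\eta_x\kappa)_x+\eta_x\kappa_x\big]-\tfrac12p\,\kappa\Delta\eta .
\]
The operator in the first bracket is symmetric, including its nonlinear part, so it causes no exponential growth.

Choose $\chi(x)$ equal to $1$ on $\Sigma'$, supported in $\Sigma$, with $|\chi'|\lesssim\lambda$, and set $R=\|\chi\zeta\|$. By (\ref{etax}) and (\ref{main}), $\|\zeta_x\|_\Sigma\lesssim\Lambda^{1/2}$. The four terms contribute to $dR^2/ds$ as follows.
\begin{enumerate}
\item The operator leaves only the flux $2\int\chi\chi'\,{\rm Im}(\zeta^*\zeta_x)\lesssim\lambda\Lambda^{1/2}R$.
\item The interaction source gives $\lesssim\epsilon^{-2}q\|\nu\|R$.
\item After one integration by parts, the terms with $\eta_x$ give
\[
\lesssim\|\eta_x\|_\Sigma(\|\zeta_x\|_\Sigma+\lambda R)+\|\eta_x\kappa_x\|_\Sigma R\lesssim\lambda^{1/2}\Lambda+\lambda\Lambda^{1/2}R .
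\]
\item The last term gives $p\,{\rm Im}\int\chi^2\kappa\,\nabla\zeta^*\cdot\nabla\eta$. We may replace $\zeta$ by $\phi$, because the integrals differ by a real number. The result is $\lesssim(pP)^{1/2}(p\Lambda/\lambda)^{1/2}\lesssim\lambda^{1/2}\Lambda$.
\end{enumerate}
By (\ref{init}), $R(0)^2\lesssim\Lambda$. With (\ref{acc}), the maximum $R_*$ of $R$ on $[0,s]$ therefore obeys
\[
R_*^2\lesssim\Lambda+(\mathcal L+\lambda s\Lambda^{1/2})R_*+\lambda^{1/2}\Lambda s .
\]
For $\lambda s\le1$ this gives $R_*^2\lesssim\mathcal L^2+\lambda^{1/2}\Lambda s$, which is (\ref{fresnel}).

To obtain (\ref{dark}), average $N$ over $|x|\le\beta^{1/3}\sqrt s$, which lies in $\Sigma'$. The main term contributes $O(\beta^{2/3})$, because $|\erf(x/\sqrt{2is})|^2\le2x^2/(\pi s)$, and the error contributes $O(\beta/\beta^{1/3})$. The same bound then holds for $\int\min_{\Sigma'}|\phi|^2d^2\rho$, with the minimum taken along $x$. This minimum is the density $n_b$ of Ref.~\cite{Tylutki}, evaluated at a general transverse position. It is below $\beta^{1/3}$ outside a transverse area $O(\beta^{1/3})$.

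\textbf{Visibility of the plane: a second crossover}\\
Since $s$ saturates at $s_\infty\asymp1/(\gamma\lambda^2)$, the dark regime is not always reached. Let $r_{\min}$ be the infimum of $N/N_0$ over $\Sigma'$ and over all times of flight. \emph{Along any sequence of parameters,}
\begin{equation}
r_{\min}\to1\quad\text{if}\quad\frac{\gamma\lambda^2}{\ln^2\gamma}\to\infty,\qquad\qquad
r_{\min}\to0\quad\text{if}\quad\gamma\lambda^2\ln^4\gamma\to0 .
\label{threshold}
\end{equation}
The first limit follows from (\ref{faint}) and $s<s_\infty$. For the second, take $s=\min(s_\infty/2,\lambda^{-1/2})$. Then $s/\Lambda^4\to\infty$ and $\Lambda\lambda^{1/4}\to0$, so $\beta\to0$ in (\ref{dark}). This case includes every fixed $\gamma\ge2$ as $\lambda\to0$. If in addition $\gamma\lambda/\Lambda^2\to\infty$, then $\beta$ stays small up to $s_\infty$, and the profile (\ref{profile}) holds at all later times.

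\textbf{Twist of the plane: opposite dipole moments}\\
In the trap the density is even in $x$ and in $y$. A twist is a density component that is odd in both, and we measure it by
\[
T=\int f(x)\,w(\boldsymbol\rho)\,|\phi|^2 .
\]
Here $w$ is any fixed smooth, compactly supported function, odd in $y$. We take $f(x)=\ell f_1(x/\ell)$, where $f_1$ is smooth, odd, supported in $[-2,2]$, and equal to its argument on $[-1,1]$. Thus $T$ is an axial dipole moment collected within a distance of order $\ell$ from the vortex. Constants may now depend on $w$ and $f_1$, but not on $\ell$.

\emph{For $\mathcal L(1+s)\le\ell\le1/(8\lambda)$,}
\begin{equation}
T=-\pi s\Big[\int w\,\sgn(y)\,\eta^2(0,\rho)\,d^2\rho+O(\mathcal E)\Big],\qquad
\mathcal E=\mathcal L\Big(\frac1{\sqrt\ell}+\frac s\ell+\frac{\ell^{3/2}}{\gamma s}\Big).
\label{twist}
\end{equation}
With $\ell$ a large multiple of $\mathcal L(\mathcal L+s)$, the error is small whenever
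\[
\mathcal L^4/\gamma\ll s\ll\min\{\gamma^2/\mathcal L^5,\ 1/(\lambda\mathcal L)\}.
\]
At large $\gamma$ this range covers the whole passage from an invisible plane to a dark one.

We prove (\ref{twist}) by showing that the axial momentum at each transverse position is fixed by the circulation and is almost conserved. Put $\Theta=f'w$, $A=\int\Theta J$ and $\Omega=\{|x|\le2\ell\}$. Equations (\ref{init}) and (\ref{mass}), with an axial cutoff supported in $|x|\le4\ell$, give $\|\phi\|_\Omega\lesssim\ell^{1/2}$ up to time $s$. Since $T(0)=0$, Eqs.~(\ref{cont}) and (\ref{acc}) yield
\begin{equation}
\Big|T-\int_0^sA\,ds'\Big|\lesssim\ell^{3/2}\int_0^s(p+q)U^{1/2}ds'\lesssim\epsilon\ell^{3/2}\mathcal L\le s\mathcal E .
\label{TA}
\end{equation}

The axial momentum balance of (\ref{gpe}) reads
\begin{align*}
\frac{dA}{ds}={}&\int\Big[\Theta_x\big(|\phi_x|^2+\tfrac12\epsilon^{-2}q\nu^2\big)-\tfrac14\Theta_{xxx}|\phi|^2\Big]
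+\epsilon^{-2}q\int\big(\eta^2\Theta_x-\lambda^2x\Theta\big)\nu\\
&+(p+q)\int\Big[\nabla\Theta\cdot{\rm Re}(\phi_x^*\nabla\phi)-\tfrac14\Delta\Theta_x|\phi|^2\Big].
\end{align*}
The pressure and force of the background alone have dropped out, because $\Theta$ is odd in $y$. We integrate the three terms over time. By (\ref{main}), the first gives $O(s\Lambda/\ell)$. The second gives $O(\mathcal L\ell^{-1/2})$, by (\ref{acc}) and $\|\eta^2\Theta_x-\lambda^2x\Theta\|\lesssim\ell^{-1/2}$. For the third, (\ref{grad}) gives $\|\nabla\phi\|_\Omega\lesssim U^{1/2}+(\ell\Lambda)^{1/2}$, so (\ref{acc}) bounds it by $O(\epsilon\mathcal L\ell^{1/2})$. As $s\lesssim\ell$, all three are $O(\mathcal E)$. Hence $A=A(0)+O(\mathcal E)$ on $[0,s]$.

It remains to compute $A(0)$. Initially $J=(uv)_x-2vu_x$. By (\ref{init}), the first part contributes $-\int\Theta_xuv=O(\sqrt{\Lambda/\ell})$. The second contributes four times its integral over the quadrant $x,y>0$, where $u,v\ge0$. There we replace $v$ by $\bar v=(\eta^2-u^2)_+^{1/2}$. Since $|v-\bar v|^2\le|\nu|$, on the support of $\Theta$ we have $\|v-\bar v\|^2\lesssim\epsilon(\ell\Lambda)^{1/2}$. The replacement thus costs $O(\epsilon^{1/2}\ell^{1/4}\Lambda^{3/4})$. This is $O(\mathcal E)$, as one sees from the geometric mean of the last two terms of $\mathcal E$.

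Now define
\[
\Phi(u,\eta)=2\int_u^\infty(\eta^2-\tau^2)_+^{1/2}d\tau .
\]
For $u\ge0$ it satisfies $\partial_u\Phi=-2\bar v$, $\ 0\le\Phi\le2\eta\bar v$, $\ 0\le\partial_\eta\Phi\le\pi\bar v$, and $\Phi(0,\eta)=\pi\eta^2/2$. Since $u=0$ at $x=0$,
\[
-2\int_0^\infty f'\bar v\,u_x\,dx=-\frac\pi2\eta^2(0,\rho)-\int_0^\infty\big(f''\Phi+f'\eta_x\partial_\eta\Phi\big)dx .
\]
After integration against $w$, the last term is $\lesssim(\ell^{-1/2}+\|\eta_x\|_\Omega)\|\bar v\|\lesssim\sqrt{\Lambda/\ell}\,\|\bar v\|\lesssim\mathcal E$, with the norm of $\bar v$ taken on the support of $\Theta$. Adding the four quadrants gives
\[
A(0)=-\pi\int w\sgn(y)\,\eta^2(0,\rho)\,d^2\rho+O(\mathcal E).
\]
Together with (\ref{TA}), this proves (\ref{twist}).

Because $w$ is arbitrary, the result resolves the twist across the cloud. The dipole moment per unit area, divided by the local background density, is $-\pi R_\perp^2s\,\sgn y$. For $t\ll\lambda^{-2}$ this is, in ordinary units,
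\begin{equation}
-\frac{\pi\hbar t}{m}\,\sgn y .
\end{equation}
It depends neither on the interaction strength nor on the distance from the vortex. On each side atoms move along the initial flow, so the deficit moves against it, and the plane twists opposite to the circulation. Reflection in $y$ gives the reversed twist of an antivortex.

\section{Conclusions}

In Ref.~\cite{Tylutki}, the amplification and twist of the solitonic plane were found in simulations at selected parameters and seen in experiment. We have derived both from the three-dimensional GPE. The trapped defect crosses over from soliton to vortex at $\gamma\sim1$, but its expanded image does so at $\gamma\sim(\omega_\perp/\omega_x)^2$, up to logarithms. Between these two scales a vortex with almost no planar depletion in the trap develops the completely dark plane (\ref{profile}). Beyond the second scale, no time of flight makes the plane visible.

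Reference~\cite{Tylutki} associates the twist with the stage in which the mean field acts. Measured by its dipole moment, the twist outlasts the release of the mean-field energy, which takes a time $1/\omega_\perp$. Within the range of Eq.~(\ref{twist}) it follows $s$, which saturates only at times of order $\omega_\perp/\omega_x^2$.

For the experiment of Ref.~\cite{Tylutki}, with $\gamma=27$ and $\lambda=13/131$, the leading term of Eq.~(\ref{s}) gives $s\simeq0.7$ after $120$~ms and $s_\infty\simeq1.2$. That experiment thus lies within the second crossover. Our bounds do not fix the contrast there: we have not evaluated their constants, and we do not claim that the powers of $\ln\gamma$ in (\ref{threshold}) are optimal. The full shape of the twisted plane at intermediate $s$, and the extension to bent or off-centre vortices, remain open.

\begin{thebibliography}{99}
\bibitem{Brand02} J. Brand and W. P. Reinhardt, Phys. Rev. A \textbf{65}, 043612 (2002); S. Komineas and N. Papanicolaou, Phys. Rev. A \textbf{68}, 043617 (2003).
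\bibitem{Exp} M. J. H. Ku \emph{et al.}, Phys. Rev. Lett. \textbf{113}, 065301 (2014); S. Donadello \emph{et al.}, Phys. Rev. Lett. \textbf{113}, 065302 (2014).
\bibitem{Trap} A. Mu\~noz Mateo and J. Brand, arXiv:1510.01465; L. A. Toikka and J. Brand, arXiv:1608.08701.
\bibitem{Strip} A. Aftalion and E. Sandier, arXiv:2205.06031; A. Aftalion, P. Gravejat, and E. Sandier, arXiv:2411.16482; A. Aftalion and L. Nguyen, arXiv:2512.01506; P. Gravejat and S. Parmeshwar, arXiv:2612.07776.
\bibitem{Tylutki} M. Tylutki, S. Donadello, S. Serafini, L. P. Pitaevskii, F. Dalfovo, G. Lamporesi, and G. Ferrari, Eur. Phys. J. Special Topics \textbf{224}, 577 (2015), arXiv:1410.5475.
\bibitem{Dalfovo18} F. Dalfovo, R. N. Bisset, C. Mordini, G. Lamporesi, and G. Ferrari, arXiv:1804.03017.
\bibitem{Ripples} S. Dettmer \emph{et al.}, Phys. Rev. Lett. \textbf{87}, 160406 (2001); D. Hellweg \emph{et al.}, arXiv:cond-mat/0201270.
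\bibitem{Free} M. Moshinsky, Phys. Rev. \textbf{88}, 625 (1952); V. M. Kaurov and A. B. Kuklov, arXiv:cond-mat/0508342; A. Imambekov \emph{et al.}, arXiv:0904.1723.
\bibitem{Ignat} R. Ignat and V. Millot, J. Funct. Anal. \textbf{233}, 260 (2006).
\bibitem{CR} M. G. Crandall and P. H. Rabinowitz, J. Funct. Anal. \textbf{8}, 321 (1971).
\bibitem{Cazenave} T. Cazenave, \emph{Semilinear Schr\"odinger Equations} (American Mathematical Society, Providence, 2003).
\bibitem{Castin} Y. Castin and R. Dum, Phys. Rev. Lett. \textbf{77}, 5315 (1996); Yu. Kagan, E. L. Surkov, and G. V. Shlyapnikov, Phys. Rev. A \textbf{54}, R1753 (1996).
\bibitem{LM} L. Lassoued and P. Mironescu, J. Anal. Math. \textbf{77}, 1 (1999).
\bibitem{GV} J. Ginibre and G. Velo, J. Funct. Anal. \textbf{32}, 33 (1979).
\end{thebibliography}

\end{document}
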